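\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}
\title[The infinity heat equation and Lipschitz continuity in time]{Tug-of-war, the infinity heat equation\\ and Lipschitz continuity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that viscosity solutions to the normalized infinity heat equation are locally Lipschitz continuous in time, in every dimension and with no assumption on the boundary data. More generally, we obtain an interior bound for the time derivative of solutions to the normalized $p$-parabolic equation which is uniform for $2\le p\le\infty$. The proof follows the diffusion associated with optimal play in tug-of-war until its driving Brownian motion returns to zero, and it uses the interior $C^{1,\alpha}$ estimate for infinity harmonic functions. As a consequence, ancient solutions of subquadratic growth are stationary.
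\end{abstract}

\maketitle

\section{Introduction}

The value of a game with a deadline depends on how much time is left. If the pay-off is smooth, then postponing the deadline by $\sigma$ changes the value by at most a multiple of $\sigma$. For a rough pay-off one hopes that this remains true away from the boundary, as it does for a random walk. In tug-of-war, however, the position diffuses in only one direction at a time, and the usual smoothing mechanism is missing. In this paper we show that the linear bound holds nevertheless.

\subsection{The game and the equation}
In each round of tug-of-war a fair coin decides which of two players may move a token by a small step, see \cite{PSSW}. In the version with noise, some of the steps are taken at random. When the number of rounds is limited and the step size tends to zero, the value functions are governed, up to a change of the time scale, by
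\begin{equation}\label{eq:main}
\partial_tu=\eps_p\Delta u+(1-\eps_p)\Delta_\infty^Nu,\qquad \eps_p=\frac1{p-1},\quad 2\le p\le\infty,
\end{equation}
see \cite{MPR}. Here $\Delta_\infty u=D^2u\,Du\cdot Du$ and $\Delta_\infty^Nu=|Du|^{-2}\Delta_\infty u$. For $p<\infty$, this is the normalized $p$-parabolic equation, and it is uniformly parabolic. The game without noise corresponds to $p=\infty$, $\eps_\infty=0$, that is, to the infinity heat equation
\begin{equation}\label{eq:inf}
\partial_tu=\Delta_\infty^Nu.
\end{equation}
Its coefficient matrix has rank one and is discontinuous at $Du=0$.

\subsection{Statement of main results}
Throughout, $n\ge2$ and $Q_r=B_r\times(-r^2,0]\subset\R^n\times\R$.

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $n$, with the following property. If $2\le p\le\infty$ and $u$ is a bounded viscosity solution to \eqref{eq:main} in $Q_1$, then
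\[
|u(x,t)-u(x,s)|\le C\,|t-s|\,\osc_{Q_1}u
\]
whenever $(x,t),(x,s)\in Q_{1/2}$. In particular, viscosity solutions to \eqref{eq:inf} are locally Lipschitz continuous in time.
\end{theorem}

Applying the theorem to $u(rx,r^2t)$ and letting $r\to\infty$, we obtain a Liouville theorem.

\begin{corollary}
Let $2\le p\le\infty$ and let $u$ be a viscosity solution to \eqref{eq:main} in $\R^n\times(-\infty,0]$. If $\osc_{Q_r}u=o(r^2)$ as $r\to\infty$, then $u$ does not depend on $t$.
\end{corollary}

The growth condition is sharp, as $|x|^2/2+(1+(n-1)\eps_p)t$ is a solution.

\begin{remark}
The proof uses the $C^{1,\alpha}$ estimate for infinity harmonic functions, Theorem \ref{thm:ell} below. For $n\ge3$ this estimate is recent, and we quote it from a preprint. It enters only in Lemma \ref{lem:flat}. Without it, Lemmas \ref{lem:bern} and \ref{lem:conv} still give the modulus of continuity $\sigma\sqrt{\log(1/\sigma)}$ in time, uniformly in $p$.
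\end{remark}

\subsection{Relation to the literature}
Juutinen and Kawohl \cite{JK} developed the viscosity theory of \eqref{eq:inf} and proved an interior Lipschitz estimate in space. By a barrier argument, this yields H\"older continuity in time with exponent $1/2$. For $1<p<\infty$, Jin and Silvestre \cite{JS} proved that the spatial gradient is H\"older continuous, and Lee and Yun \cite{LY} recently obtained an interior bound for the time derivative. See \cite{A1}, \cite{A2} for further results on time derivatives when $p$ is finite. Lee and Yun also show that at $p=1$ solutions need not even be H\"older continuous in time, and they single out \eqref{eq:inf} as the other limiting case, see \cite[Remark 1.4]{LY}. As far as we know, neither this case nor the uniformity of the estimate as $p\to\infty$ has been settled before.

We take the general scheme of the proof from \cite{LY}. The maximum principle moves the problem to a point where the gradient is not too small, and different regularizations are then compared recursively on nested cylinders. For fixed $p<\infty$, solutions are smooth near such a point. For $p=\infty$ they need not be, and the main task is to replace this smoothness. The diffusion which we use for this purpose is a parabolic version of the one describing near optimal play in \cite{PSSW} and \cite{AB}. Estimating along it is the probabilistic form of the adjoint method of Evans and Smart \cite{ESm}.

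\subsection{Brief outline of the proof of Theorem \ref{thm:main}}
In Section \ref{sec:reg} we approximate $u$, with error $O(\kappa^{1/4})$, by smooth solutions $v_\kappa$ to a regularized equation. Bernstein's method gives $|\partial_tv_\kappa|\le C\sqrt{\log(1/\kappa)}$, and the rest of the paper removes the logarithm.

In Section \ref{sec:play} we select a point where $\partial_tv_\kappa$ takes a nearly maximal value $M$, and we start there the diffusion generated by the linearized equation. It runs backward in time and, to leading order, moves along a line, driven by a one-dimensional Brownian motion $W$. We show that after time $\tau$ the difference between $v_\kappa$ and its tangent plane is approximately $M(W_\tau^2-\tau)$.

Now let $\sigma$ be a time at which $W$ returns to zero. The difference is then approximately $-M\sigma$. If the noise is weak, the diffusion is at a distance of order $\sigma$, rather than $\sqrt\sigma$, from its starting point, up to logarithms. At this distance first order flatness in space suffices to recognize $M\sigma$ as an increment in time, see Section \ref{sec:incr}. The lag $\sigma$ is long enough for the same increment to be seen by a coarser regularization. In Section \ref{sec:limit} this gives a recursion with summable errors.

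\section{Preliminaries}

\begin{definition}
A continuous function $u$ is a viscosity subsolution to \eqref{eq:main} if the following holds. Whenever $\phi\in C^2$ touches $u$ from above at an interior point, then at this point
\[
\partial_t\phi\le\eps_p\Delta\phi+(1-\eps_p)D^2\phi\,e\cdot e
\]
for some unit vector $e$, where $e=D\phi/|D\phi|$ if $D\phi\ne0$. The function $u$ is a viscosity solution if both $u$ and $-u$ are subsolutions.
\end{definition}

We will use three known results. The first is due to Evans and Savin \cite{ESa} for $n=2$, and it is proved in \cite{O} for $n\ge3$. See also \cite[Theorem 4.11]{A3}.

\begin{theorem}\label{thm:ell}
There are $\alpha\in(0,1)$ and $C$, depending only on $n$, such that every bounded viscosity solution to $\Delta_\infty g=0$ in $B_1\subset\R^n$ satisfies $\|Dg\|_{C^{\alpha}(B_{1/2})}\le C\osc_{B_1}g$.
\end{theorem}

The second is Jensen's approximation by supersolutions with non-vanishing gradient, see \cite{J} and the uniqueness proof in \cite{L}. The function $g^+$ is a limit, as $q\to\infty$, of solutions to $\Delta_qg_q=-\delta^{q-1}$.

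\begin{theorem}\label{thm:jensen}
Let $g\in C(\overline B_1)$ be infinity harmonic with Lipschitz boundary values, and let $\delta>0$. There is $g^+\in C(\overline B_1)$, with $g^+=g$ on $\partial B_1$ and $g\le g^+\le g+C(n)\delta$, such that
\[
|D\phi|\ge\delta\quad\text{and}\quad\Delta_\infty\phi\le0
\]
at every point of $B_1$ where a function $\phi\in C^2$ touches $g^+$ from below.
\end{theorem}

The third is a special case of the small perturbation theorem of Wang \cite{W}.

\begin{theorem}\label{thm:wang}
For every dimension $d$ there are $\mu_0>0$ and $C$ such that the following holds. Let $\tilde a$ be a continuous map from $\R^d$ to the non-negative symmetric matrices. Assume that on the unit ball $\tilde a$ is $C^2$, $\frac12I\le\tilde a\le2I$ and $|D\tilde a|+|D^2\tilde a|\le1$. If $V$ solves $\partial_sV=\tr(\tilde a(DV)D^2V)$ in the unit cylinder $\{|z|<1\}\times(-1,0]$, and $|V|\le\mu_0$, then
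\[
|\partial_sV(0,s)-\partial_sV(0,0)|\le C|s|^{1/4}\qquad\text{for }-1/4<s\le0.
\]
\end{theorem}

From now on, $c$ and $C$ denote positive constants depending only on $n$. We set
\[
d=n+1,\qquad \theta=\frac1{400(d+1)},\qquad L=\log(1/\kappa),
\]
where $0<\kappa\le\kappa_0$ is the regularization parameter. The number $\kappa_0=\kappa_0(n)$ will be decreased finitely many times, usually without comment and because $L^C\kappa^c\to0$ as $\kappa\to0$. We write
\[
f\lesssim g\qquad\text{if}\qquad f\le L^Cg.
\]

\section{The regularized equation:\\ estimates with a logarithmic loss}\label{sec:reg}

Let $u\in C(\overline Q_3)$ be a viscosity solution to \eqref{eq:main} with $|u|\le1$. We let $\eps=\max\{\eps_p,\kappa\}$, and we let $v=v_\kappa\in C^\infty(Q_2)\cap C(\overline Q_2)$ be the solution to
\begin{equation}\label{eq:reg}
\partial_tv=\eps\Delta v+(1-\eps)\frac{\Delta_\infty v}{|Dv|^2+\kappa^2}\quad\text{in }Q_2
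\end{equation}
which equals $u$ on the parabolic boundary. Its existence is classical, see \cite{LSU} and \cite[Section 2]{JS}, and $|v|\le1$.

It is convenient to add a variable. For $y=(x,y_d)\in\R^d$ we set
\[
U(y,t)=v(x,t)+\kappa y_d,\qquad \xi=DU,\qquad \rho=|\xi|\ge\kappa,\qquad \nu=\xi/\rho.
\]
The derivatives of $U$ do not depend on $y_d$, and we also regard them as functions on $Q_2$. With $P=I-\nu\otimes\nu$, we split $H=D^2U$ into
\[
h=H\nu\cdot\nu,\qquad w=PH\nu,\qquad A=PHP,
\]
and we put $\Gamma=|w|^2+\eps|A|^2$. Equation \eqref{eq:reg} becomes
\begin{equation}\label{eq:U}
U_t=\tr(aH)=h+\eps\tr A,\qquad a=\nu\otimes\nu+\eps P.
\end{equation}
The linearized operator is
\[
\LL f=\tr(aD^2f)+b\cdot Df-\partial_tf,\qquad b=2(1-\eps)w/\rho.
\]
Differentiating \eqref{eq:U}, and using $b\cdot\xi=0$, we find that
\begin{equation}\label{eq:jacobi}
\LL U=0,\qquad \LL U_t=0,\qquad \LL\xi=0.
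\end{equation}
Consequently,
\begin{equation}\label{eq:rho}
D\rho=h\nu+w,\qquad \LL\rho=\rho^{-1}\tr(PHaH)=\Gamma/\rho.
\end{equation}
We also record that
\begin{equation}\label{eq:elem}
|b|\le2\sqrt\Gamma/\rho,\qquad (h-U_t)^2\le n\eps\Gamma.
\end{equation}

\begin{lemma}\label{lem:phi}
Let $\Phi\in C^2(0,\infty)$ with $\Phi'>0$, and let $\beta=\rho\Phi''(\rho)/\Phi'(\rho)$. At points where $|\beta|\le1/(6n)$,
\begin{equation}\label{eq:phi1}
\LL\Phi(\rho)\ge\frac{\Phi'}{\rho}\Big(\frac\Gamma2-U_t^2\Big).
\end{equation}
At points where $0\le\beta\le1/(6n)$,
\begin{equation}\label{eq:phi2}
\LL\Phi(\rho)\ge\Phi'\Big(\frac{\sqrt\beta}{3}|b||U_t|+\frac{\beta}{4\rho}U_t^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rho},
\[
\LL\Phi(\rho)=\frac{\Phi'}\rho\big(\Gamma+\beta(h^2+\eps|w|^2)\big).
\]
By \eqref{eq:elem}, $h^2+\eps|w|^2\le2U_t^2+(2n+1)\Gamma$, and this gives \eqref{eq:phi1}. Moreover, $h^2\ge U_t^2/2-n\Gamma$. Hence, for $0\le\beta\le1/(6n)$,
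\[
\Gamma+\beta h^2\ge\frac\Gamma2+\frac\beta2U_t^2\ge\sqrt{\beta\Gamma/2}\,|U_t|+\frac\beta4U_t^2.
\]
As $\sqrt\Gamma\ge\rho|b|/2$, this gives \eqref{eq:phi2}.
\end{proof}

The first estimate in the next lemma is of the type proved in \cite{JK}.

\begin{lemma}\label{lem:bern}
We have $\rho\le C$ in $\overline Q_{3/2}$ and $|U_t|\le C\sqrt L$ in $\overline Q_{5/4}$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be a smooth cut-off function on the cylinder $\{|y|\le7/4\}\times[-3,0]$, vanishing near its parabolic boundary and equal to one if $|y|\le3/2$ and $t\ge-9/4$. Consider a maximum point of $\zeta\rho+U^2$. It suffices to bound $\zeta\rho$ at this point, so we may assume that $\zeta>0$ there. Then $\zeta D\rho=-\rho D\zeta-2U\xi$. Hence $|D\rho|\le C\rho/\zeta$ and $|b|\le C/\zeta$, and
\[
0\ge\LL(\zeta\rho+U^2)\ge2aD\zeta\cdot D\rho+\rho\LL\zeta+2\rho^2\ge-C\rho/\zeta+2\rho^2.
\]
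Thus $\zeta\rho\le C$.

Next, let $0\le\zeta\le1$ be a cut-off function of $(x,t)$ which equals one on $Q_{5/4}$ and vanishes near the parabolic boundary of $Q_{3/2}$. Let $m=\sup_{Q_{3/2}}\zeta|U_t|$. By \eqref{eq:jacobi} and the Cauchy--Schwarz inequality,
\[
\LL(\zeta^2U_t^2)\ge U_t^2\big(\LL(\zeta^2)-8aD\zeta\cdot D\zeta\big)\ge-CU_t^2-Cm|b||U_t|.
\]
For $\Phi(\rho)=\rho^{1+1/L}$ we have $\beta=1/L$, and $\Phi'\ge1/e$ because $\rho\ge\kappa=e^{-L}$. Thus \eqref{eq:phi2} gives
\[
\LL\Phi(\rho)\ge c\big(L^{-1/2}|b||U_t|+L^{-1}U_t^2\big).
\]
It follows that $\LL(\zeta^2U_t^2+\Lambda\Phi(\rho))\ge0$ in $Q_{3/2}$ for $\Lambda=C(m\sqrt L+L)$. By the maximum principle $m^2\le C(m\sqrt L+L)$, and hence $m\le C\sqrt L$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\omega$ be a modulus of continuity of $u$ with respect to $x$ on $\overline Q_3$. Then $|v-u|\le\omega(2\kappa^{1/4})+C\kappa^{1/3}$ in $Q_2$.
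\end{lemma}

\begin{proof}
By symmetry, it is enough to estimate $v-u$. For $\mu,\mu'>0$ we maximize
\[
v(x,t)-u(x',t)-\kappa^{-1}|x-x'|^4-\mu(t+4)-\mu'/|t|
\]
over $x\in\overline B_2$, $x'\in\overline B_3$ and $-4\le t<0$. At a maximum point, $z=x-x'$ satisfies $|z|^4\le2\kappa$, so $x'\in B_3$. If $(x,t)$ lies on the parabolic boundary of $Q_2$, then the maximum is at most $\omega(2\kappa^{1/4})$. It is therefore enough to exclude interior maxima when $\mu=C\kappa^{1/3}$, and to let $\mu'\to0$.

At an interior maximum, let $q=4|z|^2z/\kappa$. The theorem of sums \cite[Theorem 8.3]{CIL} gives symmetric matrices $X$, $Y$ such that
\[
X\eta\cdot\eta-Y\eta'\cdot\eta'\le C\kappa^{-1}|z|^2|\eta-\eta'|^2\qquad\text{for all }\eta,\eta'\in\R^n,
\]
and $\mu\le\tr(\Sigma^TX\Sigma)-\tr(\Sigma_0^TY\Sigma_0)$. Here $\Sigma$, $\Sigma_0$ are the $n\times(n+1)$ matrices
\[
\Sigma=\Big(\sqrt\eps\,I,\ \frac{\sqrt{1-\eps}\,q}{\sqrt{|q|^2+\kappa^2}}\Big),\qquad \Sigma_0=\big(\sqrt{\eps_p}\,I,\ \sqrt{1-\eps_p}\,e\big),
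\]
and $e$ is a unit vector, equal to $q/|q|$ if $q\neq0$. If $z=0$, this gives $\mu\le0$. Otherwise, since $|\eps-\eps_p|\le\kappa$,
\[
\mu\le C\frac{|z|^2}\kappa\Big(\kappa+\min\Big\{1,\frac\kappa{|q|}\Big\}\Big)\le C|z|^2+C\frac{|z|^2}\kappa\Big(\frac{\kappa^2}{|z|^3}\Big)^{2/3}\le C\kappa^{1/3}.
\]
This is impossible if $\mu$ is a large enough multiple of $\kappa^{1/3}$.
\end{proof}

Letting $\kappa\to0$ in the last two lemmas, we see that $u$ is Lipschitz continuous with respect to $x$ in $\overline Q_{3/2}$, with a constant depending only on $n$. After translating, rescaling and normalizing, we may therefore assume in the rest of the paper that $\omega(s)=s$, and it suffices to prove that such a $u$ is Lipschitz continuous with respect to $t$ in $Q_{1/2}$, with constant $C$. In particular,
\begin{equation}\label{eq:rate}
|v_\kappa-u|\le C\kappa^{1/4}\quad\text{in }Q_2.
\end{equation}

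\section{Optimal play started near a maximum\\ of the time derivative}\label{sec:play}

In this section and the next, we fix $r\in[1/2,1-2/L]$ and assume that
\begin{equation}\label{eq:assume}
\sup_{Q_r}U_t\ge1+1/L.
\end{equation}

\subsection{The starting point}
Let $\chi(x,t)\ge0$ be smooth, with $\chi=0$ on $Q_r$, $\chi=L$ on $\overline Q_{5/4}\setminus Q_{r+1/L}$, and $|D\chi|+|D^2\chi|+|\partial_t\chi|\le CL^3$. Let $K=L^{42n}$ and
\[
\Phi(\rho)=L^5\int_0^\rho s^{1/L}(1+Ks)^{-1/(6n)}\,ds.
\]
Since $\rho\le C$ and $K^{-1/(6n)}=L^{-7}$, we have $0\le\Phi(\rho)\le CL^{-2}\le1/L$. In the notation of Lemma \ref{lem:phi},
\[
\beta=\frac1L-\frac1{6n}\,\frac{K\rho}{1+K\rho},\qquad\text{so that}\quad|\beta|\le\frac1{6n}.
\]
We consider the function
\[
F=U_t+\Phi(\rho)-\chi\qquad\text{on }\overline Q_{5/4}.
\]
By Lemma \ref{lem:bern}, $F<0$ outside $Q_{r+1/L}$. Hence $F$ attains its maximum at some $(x_1,t_1)\in Q_{r+1/L}$. We put $y_1=(x_1,0)$, and we denote the values of $U_t$, $\xi$, $\rho$, $\nu$ at this point by $M$, $\xi_1$, $\rho_1$, $\nu_1$. Then
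\begin{equation}\label{eq:M}
1\le\sup_{Q_r}U_t-1/L\le M\le C\sqrt L.
\end{equation}

\begin{lemma}\label{lem:point}
We have $\rho_1\ge1/(KL)$. Moreover,
\begin{equation}\label{eq:LF}
\LL F\ge L^{-C}\Gamma-L^C\qquad\text{in }Q_{5/4}\cap\{\rho\ge\rho_1/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\LL F=\LL\Phi(\rho)-\LL\chi$ and $|\LL\chi|\le CL^3(1+|b|)$. Suppose that $K\rho_1<1/L$. At $(x_1,t_1)$ we then have $\beta\ge1/(2L)$, $\Phi'\ge cL^5$ and $U_t\ge1$, so \eqref{eq:phi2} gives $\LL\Phi(\rho)\ge cL^4(1+|b|)$. Thus $\LL F>0$ at a maximum point, which is impossible.

It follows that $L^{-C}\le\rho\le C$ and $L^{-C}\le\Phi'\le L^C$ on the set in \eqref{eq:LF}. The estimate is now a consequence of \eqref{eq:phi1}, \eqref{eq:elem} and Young's inequality.
\end{proof}

\subsection{The diffusion}
Let $W$ and $\widetilde W$ be independent standard Brownian motions in $\R$ and $\R^d$, and let $k_\eps=\sqrt{2(1-\eps)}$. We define $Z_\tau=(Y_\tau,t_1-\tau)$ by
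\[
dY_\tau=k_\eps\nu(Z_\tau)\,dW_\tau+\sqrt{2\eps}\,d\widetilde W_\tau+b(Z_\tau)\,d\tau,\qquad Y_0=y_1.
\]
The generator of $Z$ is $\LL$. Given $0<T\le\kappa^\theta$, we stop the process at
\[
\vartheta=2T\wedge\inf\{\tau:\ |Y_\tau-y_1|\ge1/8\ \text{ or }\ \rho(Z_\tau)\le\rho_1/2\}.
\]
Up to this time the process stays in a compact set on which all coefficients are smooth and \eqref{eq:LF} holds. Below, functions are evaluated along $Z$, and $\sup$ denotes the supremum over $0\le\tau\le\vartheta$. We let
\[
R(y,t)=U(y,t)-U(y_1,t_1)-\xi_1\cdot(y-y_1).
\]

\begin{lemma}\label{lem:exp}
For $0<T\le\kappa^\theta$ we have $\PP(\vartheta<2T)\lesssim T$, and
\begin{align}
\E\sup\big|Y_\tau-y_1-k_\eps\nu_1W_\tau-\sqrt{2\eps}\,\widetilde W_\tau\big|&\lesssim T,\label{eq:expY}\\
\E\sup\big|R(Z_\tau)-M(W_\tau^2-\tau)\big|&\lesssim T(T^{1/4}+\eps^{1/2}).\label{eq:expR}
\end{align}
\end{lemma}

\begin{proof}
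The process starts at a maximum point of $F$. Hence Ito's formula gives $\E\int_0^\vartheta\LL F\,d\tau\le0$. Using \eqref{eq:LF}, \eqref{eq:elem} and $|U_t|\lesssim1$, we deduce that
\begin{equation}\label{eq:energy}
\E\int_0^\vartheta\big(\Gamma+|b|^2+h^2\big)\,d\tau\lesssim T.
\end{equation}
By \eqref{eq:jacobi}, the stopped process $\xi$ is a martingale. Its quadratic variation has density $2\tr(HaH)\le2h^2+4\Gamma$. Also, $|\rho-\rho_1|\le|\xi-\xi_1|$ and $|\nu-\nu_1|\le2|\xi-\xi_1|/\rho_1$. Therefore Doob's inequality yields
\begin{equation}\label{eq:doob}
\E\sup\big(|\xi-\xi_1|^2+|\rho-\rho_1|^2+|\nu-\nu_1|^2+|Y_\tau-y_1|^2\big)\lesssim T.
\end{equation}
By Chebyshev's inequality, $\PP(\vartheta<2T)\lesssim T$. The expression in \eqref{eq:expY} equals $k_\eps\int_0^\tau(\nu-\nu_1)\,dW+\int_0^\tau b\,ds$, so \eqref{eq:expY} follows from \eqref{eq:energy} and \eqref{eq:doob}.

Next we show that $h$ stays close to $M$. Since $F\le F(x_1,t_1)$,
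\[
(U_t-M)^+\lesssim|\rho-\rho_1|+|Y_\tau-y_1|+\tau.
\]
By \eqref{eq:jacobi}, $U_t(Z_{\tau\wedge\vartheta})-M$ has mean zero. Hence, for every $\tau$,
\[
\E|U_t(Z_{\tau\wedge\vartheta})-M|=2\,\E(U_t(Z_{\tau\wedge\vartheta})-M)^+\lesssim T^{1/2}.
\]
As $|U_t-M|\lesssim1$, the second moment obeys the same bound. Together with \eqref{eq:elem} and \eqref{eq:energy}, this gives
\begin{equation}\label{eq:hM}
\E\int_0^\vartheta(h-M)^2\,d\tau\lesssim T^{3/2}+\eps T.
\end{equation}

Let $J_\tau=(\xi-\xi_1)\cdot\nu-k_\eps MW_\tau$. We have $(\xi-\xi_1)\cdot\nu=\rho-\rho_1+\rho_1|\nu-\nu_1|^2/2$. Thus, by \eqref{eq:rho} and Ito's formula,
\[
J_\tau=k_\eps\int_0^\tau(h-M)\,dW+\sqrt{2\eps}\int_0^\tau D\rho\cdot d\widetilde W+\int_0^\tau\frac\Gamma\rho\,ds+\frac{\rho_1}2|\nu-\nu_1|^2.
\]
Since $|D\rho|^2\le h^2+\Gamma$, the estimates \eqref{eq:energy}--\eqref{eq:hM} show that
\[
\E\sup|J_\tau|\lesssim T^{3/4}+(\eps T)^{1/2}.
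\]
Finally, $\LL U=0$, $b\cdot\xi=0$ and $2\int_0^\tau W\,dW=W_\tau^2-\tau$ imply that
\[
\begin{split}
R(Z_\tau)={}&(1-\eps)M(W_\tau^2-\tau)+k_\eps\int_0^\tau J\,dW\\
&+\sqrt{2\eps}\int_0^\tau(\xi-\xi_1)\cdot d\widetilde W+\int_0^\tau(\xi-\xi_1)\cdot b\,ds.
\end{split}
\]
By the Burkholder--Davis--Gundy inequality, the expected supremum of the first integral is at most $CT^{1/2}\,\E\sup|J_\tau|\lesssim T^{5/4}+\eps^{1/2}T$. By \eqref{eq:energy} and \eqref{eq:doob}, the last two terms contribute $\lesssim\eps^{1/2}T$ and $\lesssim T^{3/2}$. Replacing $1-\eps$ by $1$ costs $\lesssim\eps T$. This proves \eqref{eq:expR}.
\end{proof}

We will apply the lemma at the return time
\[
\sigma=\inf\{\tau\ge T:\ W_\tau=0\}.
\]
It is independent of $\widetilde W$, and $\PP(\sigma\le2T)=1/2$ by the arcsine law.

\section{From the time derivative to a time increment}\label{sec:incr}

Our goal in this section is the following lemma.

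\begin{lemma}\label{lem:incr}
There are $\hat x$ and $\hat\sigma$, with $|\hat x-x_1|\le\kappa^{\theta/2}$ and $\kappa^{1/5}\le\hat\sigma\le2\kappa^\theta$, such that
\[
v(\hat x,t_1)-v(\hat x,t_1-\hat\sigma)\ge\Big(M-\frac1{2L}\Big)\hat\sigma.
\]
\end{lemma}

\subsection{Flatness in space}
At very small scales, the noise $\widetilde W$ forces $U$ to be close to its tangent plane.

\begin{lemma}\label{lem:micro}
If $0<\ell\le\min\{\eps,\kappa^{1/100}\}$, then
\[
|R(y,t_1)|\lesssim\ell\,(\ell/\eps)^{1/(d+1)}\qquad\text{whenever }|y-y_1|\le\ell.
\]
\end{lemma}

\begin{proof}
Let $\eta=(\ell/\eps)^{1/(d+1)}\le1$ and $T=\ell^2/\eps=\ell\eta^{d+1}\le\kappa^\theta$. Given $\sigma\in[T,2T]$, the vector $\sqrt{2\eps}\,\widetilde W_\sigma$ is a centered Gaussian with covariance between $2\ell^2I$ and $4\ell^2I$. Hence the event
\[
\{\sigma\le2T\}\cap\{|y_1+\sqrt{2\eps}\,\widetilde W_\sigma-y|\le\eta\ell\}
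\]
has probability at least $c\eta^d$. This is much larger than $\PP(\vartheta<2T)\lesssim\kappa^{1/100}\eta^d$. By Lemma \ref{lem:exp} and Markov's inequality, the event contains an outcome for which $\vartheta=2T$ and
\[
|Y_\sigma-y|+|R(Y_\sigma,t_1-\sigma)|\lesssim\eta\ell+\eta^{-d}T=2\eta\ell.
\]
Since $|DR|+|\partial_tR|\lesssim1$ and $\sigma\le2\eta\ell$, the lemma follows.
\end{proof}

When the noise is weak, Theorem \ref{thm:ell} carries this information to much larger scales. We let $\gamma=\alpha\theta/24$.

\begin{lemma}\label{lem:flat}
If $\eps\le\kappa^\theta$ and $\kappa^2\le\ell\le\kappa^{3\theta/4}$, then
\[
|R(y,t_1)|\lesssim\kappa^\gamma\ell\qquad\text{whenever }|y-y_1|\le\ell.
\]
\end{lemma}

\begin{proof}
For $0<s\le\kappa^{\theta/2}$, let
\[
f(x)=s^{-1}\big(v(x_1+sx,t_1)-v(x_1,t_1)\big),\qquad x\in\overline B_2.
\]
Then $|f|+|Df|\le C$, and \eqref{eq:reg} gives
\begin{equation}\label{eq:slice}
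(1-\eps)\Delta_\infty f=\rho^2(sU_t-\eps\Delta f),
\end{equation}
where $\rho$ and $U_t$ are evaluated at $(x_1+sx,t_1)$. Let $g$ be the infinity harmonic function in $B_1$ with $g=f$ on $\partial B_1$, and let $\delta=\kappa^{\theta/12}$. We claim that
\begin{equation}\label{eq:stab}
|f-g|\le C\delta\quad\text{in }B_1.
\end{equation}
Take $g^+$ from Theorem \ref{thm:jensen}, and let $G=\psi(g^+)$, where $\psi(z)=z-\delta z^2/2$. Note that $\psi'\ge1/2$ on the range of $g^+$. If $\phi\in C^2$ touches $G$ from below, then $\tilde\phi=\psi^{-1}(\phi)$ touches $g^+$ from below, and at the point of contact
\[
\Delta_\infty\phi=(\psi')^3\Delta_\infty\tilde\phi+(\psi')^2\psi''|D\tilde\phi|^4\le-\delta^5/4.
\]
Let $(x,x')$ be a maximum point of $f(x)-G(x')-|x-x'|^2/(2\delta)$ on $\overline B_2\times\overline B_1$. Then $|x-x'|\le C\delta$, so $x\in B_2$ and $\Delta f(x)\le n/\delta$. If $x'\in B_1$, then a translate of $f$ touches $G$ from below at $x'$, and by \eqref{eq:slice},
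\[
\delta^5/4\le-\Delta_\infty f(x)\le C(s\sqrt L+\eps/\delta)\lesssim\delta^6.
\]
This is impossible. Hence $x'\in\partial B_1$, and the maximum is at most $C\delta$. Thus $f\le G+C\delta\le g+C\delta$. The same argument applies to $-f$, and \eqref{eq:stab} follows.

As $f(0)=0$, Theorem \ref{thm:ell} and \eqref{eq:stab} show that
\[
|f(x)-Dg(0)\cdot x|\le C(\delta+\delta^{(1+\alpha)/2})\le C\kappa^\gamma\delta^{1/2}\qquad\text{for }|x|\le\delta^{1/2}.
\]
Given $0<\ell\le\kappa^{3\theta/4}$, we use this with $s=\ell\delta^{-1/2}\le\kappa^{\theta/2}$. We obtain a vector $q_\ell\in\R^d$ such that
\[
|R(y,t_1)-q_\ell\cdot(y-y_1)|\le C\kappa^\gamma\ell\qquad\text{for }|y-y_1|\le\ell.
\]
In particular, $|q_\ell-q_{\ell'}|\le C\kappa^\gamma$ if $\ell/2\le\ell'\le\ell$. Since $\eps\ge\kappa$, Lemma \ref{lem:micro} gives $|q_{\kappa^2}|\lesssim\kappa^\gamma$. There are at most $CL$ dyadic scales between $\kappa^2$ and $1$. Hence $|q_\ell|\lesssim\kappa^\gamma$ for all $\ell$ in the stated range.
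\end{proof}

\subsection{Proof of Lemma \ref{lem:incr} when $\eps\le\kappa^\theta$}
This is the only case which occurs for $p=\infty$. We take $T=\kappa^\theta$, so that
\[
\E\sup|\sqrt{2\eps}\,\widetilde W_\tau|\le C\sqrt{\eps T}\le CT.
\]
The event $\{\sigma\le2T\}$ has probability $1/2$, and $W_\sigma=0$. By Lemma \ref{lem:exp} and Markov's inequality, it contains an outcome for which $\vartheta=2T$ and
\[
|Y_\sigma-y_1|\lesssim T,\qquad |R(Y_\sigma,t_1-\sigma)+M\sigma|\lesssim\kappa^{\theta/4}T.
\]
On the other hand, Lemma \ref{lem:flat} with $\ell=L^CT$ gives $|R(Y_\sigma,t_1)|\lesssim\kappa^\gamma T$. Subtracting, we find that
\[
U(Y_\sigma,t_1)-U(Y_\sigma,t_1-\sigma)\ge(M-L^C\kappa^\gamma)\sigma.
\]
We let $\hat\sigma=\sigma$, and we let $\hat x$ consist of the first $n$ coordinates of $Y_\sigma$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:incr} when $\eps>\kappa^\theta$}
We write the matrix in \eqref{eq:U} as
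\[
a(\xi)=\eps I+(1-\eps)\frac{\xi\otimes\xi}{\max\{|\xi|,\kappa\}^2},
\]
and we let $S=a(\xi_1)^{1/2}$, so that $\sqrt\eps\,I\le S\le I$. With $\ell=\kappa^{1/100}$ and $\lambda=c_0\eps^{3/2}\rho_1$, the function
\[
V(z,s)=(\lambda\ell)^{-1}R(y_1+\ell Sz,t_1+\ell^2s)
\]
solves $\partial_sV=\tr(\tilde a(DV)D^2V)$ in the unit cylinder, where
\[
\tilde a(q)=S^{-1}a(\xi_1+\lambda S^{-1}q)S^{-1},\qquad \tilde a(0)=I.
\]
For $|q|\le1$ we have $|\lambda S^{-1}q|\le c_0\eps\rho_1$, and $|D^j\tilde a(q)|\le C\eps^{-1}(c_0\eps)^j$ for $j=1,2$. Thus $\tilde a$ satisfies the assumptions of Theorem \ref{thm:wang} if $c_0=c_0(n)$ is small. By Lemmas \ref{lem:bern}, \ref{lem:point} and \ref{lem:micro},
\[
|V|\lesssim\eps^{-3/2}(\ell/\eps)^{1/(d+1)}\le\eps^{-2}\kappa^{4\theta}\le\kappa^{2\theta}.
\]
Hence $|V|\le\mu_0$. Since $U_t=\lambda\ell^{-1}\partial_sV$, we obtain, for $0\le\tau\le\kappa^{1/5}$,
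\[
|U_t(x_1,t_1-\tau)-M|\le C\ell^{-1}(\tau/\ell^2)^{1/4}\le C\kappa^{7/200}.
\]
Integration in $\tau$ proves the lemma with $\hat x=x_1$ and $\hat\sigma=\kappa^{1/5}$. \hfill$\Box$

\section{Going to the limit: the recursion as $\kappa\to0$}\label{sec:limit}

We let
\[
m(\kappa,r)=\max\Big\{1,\ \sup_{Q_r}|\partial_tv_\kappa|\Big\}.
\]

\begin{lemma}\label{lem:rec}
Let $\kappa'=\kappa^{9/10}\le\kappa_0$ and $1/2\le r\le1-2/L$. Then
\[
m(\kappa,r)\le m(\kappa',r+2/L)+2/L.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $-u$ if necessary, it is enough to estimate $\sup_{Q_r}\partial_tv_\kappa$, and we may assume \eqref{eq:assume}. Let $\hat x$ and $\hat\sigma$ be given by Lemma \ref{lem:incr}. Since $(x_1,t_1)\in Q_{r+1/L}$, the segment $\{\hat x\}\times[t_1-\hat\sigma,t_1]$ lies in $Q_{r+2/L}$. By \eqref{eq:rate}, $|v_\kappa-v_{\kappa'}|\le C\kappa^{9/40}$. As $\hat\sigma\ge\kappa^{1/5}$, we conclude that
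\[
\begin{split}
M-\frac1{2L}&\le\frac{v_{\kappa'}(\hat x,t_1)-v_{\kappa'}(\hat x,t_1-\hat\sigma)}{\hat\sigma}+C\kappa^{1/40}\\
&\le m(\kappa',r+2/L)+\frac1{2L}.
\end{split}
\]
The lemma now follows from \eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the reduction made at the end of Section \ref{sec:reg}. Fix $\kappa_0=\kappa_0(n)$ so small that all of the above applies and $L_0=\log(1/\kappa_0)\ge36$. Let $r_0=1$ and, for $j\ge1$,
\[
L_j=(10/9)^jL_0,\qquad \kappa_j=e^{-L_j},\qquad r_j=r_{j-1}-2/L_j.
\]
Then $\sum_{j\ge1}2/L_j=18/L_0\le1/2$, so $r_j\ge1/2$ for all $j$. By Lemmas \ref{lem:rec} and \ref{lem:bern},
\[
\sup_{Q_{1/2}}|\partial_tv_{\kappa_j}|\le m(\kappa_j,r_j)\le m(\kappa_0,1)+\frac12\le C\sqrt{L_0}.
\]
The right hand side depends only on $n$. By \eqref{eq:rate}, $v_{\kappa_j}\to u$ uniformly, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

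\bibitem{AB} R. Atar and A. Budhiraja, \emph{On near optimal trajectories for a game associated with the $\infty$-Laplacian}, Probab. Theory Related Fields 151 (2011), 509--528.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ESa} L. C. Evans and O. Savin, \emph{$C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions}, Calc. Var. Partial Differential Equations 32 (2008), 325--347.

\bibitem{ESm} L. C. Evans and C. K. Smart, \emph{Adjoint methods for the infinity Laplacian partial differential equation}, Arch. Ration. Mech. Anal. 201 (2011), 87--113.

\bibitem{J} R. Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Ration. Mech. Anal. 123 (1993), 51--74.

\bibitem{JS} T. Jin and L. Silvestre, \emph{H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations}, J. Math. Pures Appl. 108 (2017), 63--87.

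\bibitem{JK} P. Juutinen and B. Kawohl, \emph{On the evolution governed by the infinity Laplacian}, Math. Ann. 335 (2006), 819--851.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LY} S.-C. Lee and H. Yun, \emph{Time derivative estimates for normalized parabolic $p$-Laplace equations}, arXiv:2609.15501.

\bibitem{L} P. Lindqvist, \emph{Notes on the infinity Laplace equation}, SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{MPR} J. J. Manfredi, M. Parviainen and J. D. Rossi, \emph{An asymptotic mean value characterization for a class of nonlinear parabolic equations related to tug-of-war games}, SIAM J. Math. Anal. 42 (2010), 2058--2081.

\bibitem{O} OpenAI, \emph{Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions}, preprint, October 2026, github.com/openai/math.

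\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. 22 (2009), 167--210.

\bibitem{W} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013), 671--697.

\bibitem{A1} \emph{Time derivative estimates for degenerate and singular parabolic equations}, arXiv:2612.47013.

\bibitem{A2} \emph{H\"older continuity of the time derivative for parabolic $p$-Laplace equations}, arXiv:2612.42646.

\bibitem{A3} \emph{Classical rigidity and interior regularity for the infinity Laplacian}, arXiv:2612.45934.

\end{thebibliography}

\end{document}
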